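\documentclass[aps,prb,twocolumn,amsmath,floatfix]{revtex4-2}
\usepackage{amssymb}

\begin{document}

\title{Amplitude correlations of a diluted classical XY model: Rigorous results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the amplitude correlations of the site-diluted classical XY model in $d\ge2$ dimensions, motivated by Monte Carlo evidence that dilution does not localize the amplitude (Higgs) fluctuations in three dimensions. We prove this absence of localization for the squared local amplitude, using correlation inequalities and a random-walk representation. For every dilution and every temperature above the transition, the disorder-averaged amplitude correlation length obeys $\xi/2\le\xi_H\le\xi$, where $\xi$ is the spin correlation length. The two lengths therefore diverge with the same exponent. Below an explicit dilution threshold, $\xi_H=\xi/2$ holds exactly. At and below the transition, amplitude correlations across a periodic system decay no faster than a power of its size. If the spin stiffness is nonzero, we also obtain as a lower bound the $x^{-4}$ Goldstone tail that simulations could not resolve. We discuss the consequences for the corresponding quantum problem.
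\end{abstract}

\maketitle

\section{Introduction}

An order parameter that breaks a continuous symmetry can fluctuate in direction and in magnitude. Fluctuations of the second kind make up the amplitude (Higgs) mode \cite{PV}. They are probed by the scalar susceptibility, which in clean systems takes a universal scaling form near the phase transition \cite{PAA,PS,GPA}.

Quenched disorder can change this picture. At the superfluid-Mott glass quantum phase transition, simulations found a noncritical scalar response, which was interpreted as a localization of the amplitude mode \cite{PCHV,CV}. Work on random lattices has tied this effect to the scale dimension of the scalar susceptibility \cite{VPNV,VNV}. Beattie-Hauser and Vojta \cite{BV} examined the classical counterpart, the site-diluted three-dimensional XY model. Their Monte Carlo data agree with naive scaling. In particular, the amplitude correlation length $\xi_H$ grows with about the same effective exponent as the thermodynamic correlation length. This evidence comes from systems of linear size $128$ with strong corrections to scaling. Moreover, the power-law tail expected in the ordered phase could not be identified. Does $\xi_H$ really diverge, or could it saturate at a large localization length? Is the tail present in the diluted system?

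The available rigorous results do not decide these questions. The Gaussian inequality \cite{Bricmont,Dunlop79} bounds amplitude correlations from above, whereas excluding localization requires a bound from below. Ott and Velenik \cite{OV} obtained the asymptotics of energy correlations at all temperatures above the transition, but for the clean Ising model. The known power-law lower bounds for ordered XY-type models \cite{DN,DW} concern the longitudinal spin correlation, which is not rotation invariant and has a different tail. Work on diluted XY models has addressed long-range order \cite{DG}, analyticity of the free energy \cite{DL}, and the phase boundary \cite{Pei}. We know of no lower bound on the scalar correlation function of the XY model that reaches the transition, with or without dilution.

Here we derive such bounds. Our main result is
\begin{equation}\label{main}
\xi/2\le\xi_H\le\xi
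\end{equation}
for the infinite system, at every dilution and at every temperature where the spin correlation length $\xi$ is finite. It requires no scaling hypothesis and no knowledge of the universality class. We show that the lower bound is an equality for weak dilution, and we obtain power-law lower bounds at and below the transition.

Sections \ref{sec:model} and \ref{sec:scalar} define the model and the scalar correlation function. The inequalities on which our analysis rests are collected in Sec.~\ref{sec:tools}. We state and prove the results in Sec.~\ref{sec:results} and discuss their scope in Sec.~\ref{sec:conc}.

\section{Site-diluted XY model}\label{sec:model}

We consider planar unit spins $\mathbf S_y$ with angles $\theta_y$ on a hypercubic lattice in $d\ge2$ dimensions. The Hamiltonian is
\begin{equation}
H=-\sum_{\langle yz\rangle}\epsilon_y\epsilon_z\cos\theta_{yz},\qquad \theta_{yz}=\theta_y-\theta_z .
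\end{equation}
The $\epsilon_y$ are independent, equal to $0$ with probability $p<1$ and to $1$ otherwise. We write $\beta=1/T$, $\langle\dots\rangle$ for the thermal average, and $\langle A;B\rangle=\langle AB\rangle-\langle A\rangle\langle B\rangle$. Square brackets denote the disorder average and $P$ the disorder probability. Unless periodic boundaries are specified, we take the infinite-volume limit with free boundaries. The symbols $C$ and $c$ stand for positive constants that do not depend on distances or on the sample.

Two classical inequalities will be used throughout. Ginibre's inequality \cite{Ginibre} applies to any weight $\exp(\sum_gK_g\cos\theta_g)$ with $K_g\ge0$, where each $\theta_g$ is an integer linear combination of angles. For any two such combinations,
\begin{equation}\label{ginibre}
\langle\cos\theta_X\rangle\ge0,\qquad\langle\cos\theta_X;\cos\theta_Y\rangle\ge0 .
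\end{equation}
Thus $\langle\cos\theta_X\rangle$ increases with every coupling, and its infinite-volume limit exists. Harris' inequality \cite{Harris} states that two increasing functions of independent random variables are positively correlated.

The spin correlation function of a sample is $G(y,z)=\epsilon_y\epsilon_z\langle\cos\theta_{yz}\rangle$. We write $G_D$ if all sites outside a set $D$ are made vacant. These functions obey
\begin{equation}\label{super}
G(y,z)\ge G(y,v)\,G(v,z).
\end{equation}
To see this, fix $\theta_v=0$. Then $\langle\cos\theta_y\cos\theta_z\rangle\ge\langle\cos\theta_y\rangle\langle\cos\theta_z\rangle$ by (\ref{ginibre}). Also $\langle\sin\theta_y\sin\theta_z\rangle\ge0$, because for given cosines the signs of the sines form an Ising ferromagnet.

By Harris' inequality, $[G]$ also obeys (\ref{super}). The limit $\|z\|=-\lim_n n^{-1}\ln[G(0,nz)]$ therefore exists and extends to a seminorm on $\mathbb R^d$ with the lattice symmetries. Defining $1/\xi=\|e_1\|$, where $e_1$ is a unit lattice vector, we have
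\begin{equation}\label{norm}
[G(0,z)]\le e^{-\|z\|},\qquad \|z\|\ge|z|_\infty/\xi .
\end{equation}
We define $T_c$ as the infimum of the temperatures with $\xi<\infty$. It is nonincreasing in $p$, and it is positive whenever the dilution is below the percolation threshold \cite{DG}. Statements about $T\le T_c$ presuppose $T_c>0$.

\section{Scalar susceptibility}\label{sec:scalar}

As in Ref.~\cite{BV}, the local amplitude is the coarse-grained quantity
\begin{equation}
\rho(y)=\frac1{2d+1}\Big|\epsilon_y\mathbf S_y+\sum_{z\sim y}\epsilon_z\mathbf S_z\Big| ,
\end{equation}
where $z$ runs over the neighbors of $y$. We study the correlations of $\rho^2$. This is the observable for which Ref.~\cite{BV} derives the scaling form; the simulations there measure $\rho$, which is expected to scale in the same way. The scalar correlation function is
\begin{equation}\label{chi}
\chi(z)=[\langle\rho^2(0);\rho^2(z)\rangle]=\gamma\sum_{\{i,j\},\{k,l\}}[\Gamma(ij,kl)] ,
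\end{equation}
with $\gamma=4/(2d+1)^4$ and
\begin{equation}
\Gamma(ij,kl)=\epsilon_i\epsilon_j\epsilon_k\epsilon_l\langle\cos\theta_{ij};\cos\theta_{kl}\rangle\ge0 .
\end{equation}
The pairs $\{i,j\}$ and $\{k,l\}$ run over the clusters that define $\rho(0)$ and $\rho(z)$. For bonds $e$ and $f$ we write $\Gamma(e,f)$, and $\epsilon_e$ for the product of the two occupation numbers of $e$. All results below also hold for the local energy density, with a different $\gamma$.

The scalar susceptibility is the Fourier transform of $\chi$. At zero transverse wave vector it is determined by
\begin{equation}
\bar\chi(x)=\sum_{z:\,z_1=x}\chi(z).
\end{equation}
We let $1/\xi_H$ denote any limit point of $-x^{-1}\ln\bar\chi(x)$ for $x\to\infty$; our bounds hold for all of them. Scaling predicts $\xi_H\propto\xi$ above $T_c$. Below $T_c$, the coupling to the Goldstone modes should produce a tail $\bar\chi\sim x^{-d-1}$ \cite{PAA,PS}. Localized amplitude fluctuations would instead have a bounded $\xi_H$.

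\section{Correlation inequalities}\label{sec:tools}

The inequalities of this section hold in every finite sample, with uniform constants. They carry over to the infinite system.

\subsection{Duplicated spins}

Following Ginibre \cite{Ginibre}, we take two copies of the system with angles $\phi^++\phi^-$ and $\phi^+-\phi^-$. Their joint weight is $\exp(2\sum_gK_g\cos\phi_g^+\cos\phi_g^-)$. Expanding it gives
\begin{align}
Z^2\langle\cos\theta_X;\cos\theta_Y\rangle&=2\sum_nw_nA_n^2,\label{dup}\\
Z^2\langle\sin\theta_X\sin\theta_Y\rangle&=2\sum_nw_nA_nB_n .
\end{align}
Here $Z$ is the partition function, $n$ assigns an integer $n_g\ge0$ to each bond, and $w_n=\prod_g(2K_g)^{n_g}/n_g!$. The numbers $A_n$ and $B_n$ are the uniform angular averages of $\prod_g\cos^{n_g}\phi_g$ multiplied by $\sin\phi_X\sin\phi_Y$ and $\cos\phi_X\cos\phi_Y$, respectively. The sum $\sum_nw_nB_n^2$ is $Z^2$ times the average of a product of cosines, so it is at most $Z^2$. The Cauchy-Schwarz inequality now yields
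\begin{equation}\label{dunlop}
\langle\cos\theta_X;\cos\theta_Y\rangle\ge\tfrac12\langle\sin\theta_X\sin\theta_Y\rangle^2 .
\end{equation}
Inequalities of this type are due to Dunlop and Newman \cite{DN,Dunlop76}.

Equation (\ref{dup}) also lets us replace a bond by a widely separated pair of sites. Suppose that $i,j$ and $k,l$ are joined by two disjoint occupied paths of $m$ bonds each, which we call wires. Let $e$ and $f$ be bonds of the first and second wire. Let $\Gamma^0$ refer to the sample in which the interior sites of the wires are vacant. Then
\begin{equation}\label{wire}
\Gamma(e,f)\ge\big(\tfrac12\beta\,e^{-4d\beta}\big)^{2m-2}\,\Gamma^0(ij,kl).
\end{equation}
For the proof, keep only those terms of (\ref{dup}) in which $n_g=1$ on the wire bonds other than $e,f$, and $n_g=0$ on all remaining bonds that touch an interior site. Averaging over an interior angle turns $\sin(\phi_1-\phi)\cos(\phi-\phi_2)$ into $\frac12\sin(\phi_1-\phi_2)$. The retained terms thus sum to $(\beta/2)^{2m-2}(Z^0)^2\Gamma^0$. Finally, $Z\le e^{4d\beta(m-1)}Z^0$.

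\subsection{Random walks}

We use the representation of Brydges, Fr\"ohlich, and Spencer \cite{BFS} in the following form. Give each spin a squared length $0\le s_y\le1$, and set $\psi_y=\sqrt{s_y}\,e^{\mathrm i\theta_y}$. The Boltzmann weight is $\exp(\beta\sum_{\langle yz\rangle}\mathrm{Re}\,\bar\psi_y\psi_z)$. We denote its partition function by $Z(s)$ and put $G_s(y,z)=\langle\bar\psi_y\psi_z\rangle_s$. The diluted sample corresponds to $s=\epsilon$.

The angular average over a single spin obeys
\begin{equation}
\oint_{|\psi|^2=s}\bar\psi F=\int_0^s ds'\oint_{|\psi|^2=s'}\frac{\partial F}{\partial\psi},
\end{equation}
as one checks on monomials. When the derivative acts on the Boltzmann weight, it produces $(\beta/2)\bar\psi$ on a neighboring site, and the step can be repeated. The remainder after $n$ steps is at most $C^n/n!$ in a given finite system. Hence
\begin{equation}\label{bfs}
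\langle\bar\psi_yF\rangle_s=\sum_z\int_{y\to z}\!d\omega\,\frac{Z(s-t)}{Z(s)}\Big\langle\frac{\partial F}{\partial\psi_z}\Big\rangle_{s-t}.
\end{equation}
The measure $d\omega$ sums over nearest-neighbor walks, with a factor $\beta/2$ per jump, and integrates over a waiting time at each visit. The total time $t_v$ spent at site $v$ is restricted to $t_v\le s_v$. We call $d\mathcal W=d\omega\,Z(\epsilon-t)/Z(\epsilon)$ the weight of a walk. The total weight of the walks from $y$ to $z$ is $G(y,z)$.

By (\ref{ginibre}), $\partial\ln Z/\partial\sqrt{s_v}$ increases with all spin lengths. Consequently, $Z(s-t)/Z(s)$ decreases when a spin not visited by the walk is lengthened. This implies a \emph{splitting rule}. Consider the walks that can be cut, at jumps, into pieces running from $y_n$ to $z_n$ inside sets $D_n$. Their total weight is at most $\prod_nG_{D_n}(y_n,z_n)$, times $\beta/2$ for each cut. Indeed, the ratio of partition functions factorizes over the pieces. We sum over the last piece first, after removing the spins outside its set, and then restore the shortened spins by (\ref{ginibre}). The other pieces follow in turn. Any piece may also be bounded by $G\le1$.

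In particular, the walks from $y$ to $z$ that visit $v$ have weight at most $CG(y,v)G(v,z)$. Here we cut after the first visit to $v$. We then use (\ref{super}) and the bound $G\ge I_1(\beta)/I_0(\beta)$ for occupied neighbors, where $I_n$ is the modified Bessel function.

Choosing $F=\psi_j\,\mathrm{Re}\,\bar\psi_k\psi_l$ in (\ref{bfs}) gives the identity
\begin{align}
\Gamma(ij,kl)={}&\tfrac12\int_{i\to k}\!d\mathcal W\,G_{\epsilon-t}(j,l)+\tfrac12\int_{i\to l}\!d\mathcal W\,G_{\epsilon-t}(j,k)\nonumber\\
&-\int_{i\to j}\!d\mathcal W\,\big(G(k,l)-G_{\epsilon-t}(k,l)\big).\label{exact}
\end{align}
Now $G_{\epsilon-t}$ lies between $G$ and the correlation function with the visited sites removed. By the splitting rule,
\begin{equation}
0\le G(y,z)-G_{\epsilon-t}(y,z)\le C\sum_{v\in\omega}G(y,v)G(v,z).
\end{equation}
Inserting this into (\ref{exact}) and summing over the walks through $v$, we find
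\begin{align}
\Gamma(ij,kl)&\le\tfrac12G(i,k)G(j,l)+\tfrac12G(i,l)G(j,k),\label{gauss}\\
\Gamma(ij,kl)&\ge\tfrac12G(i,k)G(j,l)-C\Sigma,\label{tree}\\
\Sigma&=\sum_vG(i,v)G(j,v)G(k,v)G(l,v).\nonumber
\end{align}
These are the Gaussian inequality \cite{Bricmont,Dunlop79} and a version of the tree-diagram bound of Aizenman and Fr\"ohlich \cite{Aizenman,Frohlich}.

\section{Results}\label{sec:results}

\subsection{Divergence of the spin correlation length}\label{sec:xi}

We first confirm that $\xi$ diverges at $T_c$, by a disorder-averaged form of the Simon-Lieb argument \cite{Simon,Lieb}. Let $\Omega_n$ be the box $|z|_\infty\le n$. Cut a walk from $0$ to $z\notin\Omega_{n+1}$ at its first and last exits from $\Omega_n$. The first piece lies inside the box and the last piece outside, so their bounds are independent random variables. This gives
\begin{equation}\label{criterion}
[G(0,z)]\le Cn^{2(d-1)}g_n\max_{|y|_\infty=n+1}[G(y,z)],
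\end{equation}
where $g_n$ is the maximum of $[G_{\Omega_n}(0,y)]$ over $|y|_\infty=n$.

If $Cn^{2(d-1)}g_n<1$ for some $n$, iteration shows that $\xi<\infty$. The converse follows from (\ref{norm}). Since this condition survives a small change of $T$, we conclude that $\xi=\infty$ at $T_c$ and that
\begin{equation}\label{gn}
g_n\ge cn^{-2(d-1)}\qquad(T\le T_c).
\end{equation}
Furthermore, $1/\xi=\inf_{n,D}\{-n^{-1}\ln[G_D(0,ne_1)]\}$ with $D$ finite. As an infimum of continuous functions of $T$ that vanishes at $T_c$, it tends to zero for $T\to T_c$.

\subsection{Amplitude correlation length above $T_c$}\label{sec:lower}

We now prove that (\ref{main}) holds for all $d\ge2$, $0\le p<1$, and $T>T_c$. The upper bound is immediate. Equations (\ref{gauss}) and (\ref{norm}), with $G\le1$, give $\bar\chi(x)\le Cx^{d-1}e^{-x/\xi}$.

For the lower bound we estimate $\bar\chi(R)$ at large $R$. The difficulty is the term $\Sigma$ in (\ref{tree}). It is not small if the two walks start close together, or if both use the same vacancy-poor region. We therefore separate the walks by wires and select samples that offer them two equally favorable tubes.

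\emph{Direction and wires.} Fix $0<\delta<1$. There are a vector $u$ and a linear function $\lambda$ with
\begin{equation}
u_1=1,\qquad\lambda(u)=\|u\|\le(1+\delta)/\xi ,
\end{equation}
such that $|\lambda(z)|<\|z\|$ unless $z$ is parallel to $u$. Indeed, almost every linear function has a unique maximizer on the unit ball of $\|\cdot\|$. We take one close to $z\mapsto z_1/\xi$ and normalize it and its maximizer. Note that $|u|_\infty\le2$.

Let $w=\lceil\delta R\rceil e_2$. The two axes $\mathbb Ru$ and $w+\mathbb Ru$ are a distance $\Delta\ge\delta R/3$ apart. By compactness there is a $\kappa>0$, independent of $R$, such that
\begin{equation}\label{gap}
\|z\|-|\lambda(z)|\ge\kappa R
\end{equation}
whenever $|z|_\infty\le80R$ and $z$ is at least $\Delta/4$ away from $\mathbb Ru$. We then fix $0<\eta<\min(\delta/13,\kappa\xi/16)$.

Put $i=0$, $j=w$, and $l=k+w$, where $k$ is a site with $k_1=R-2$ specified below. Join $i$ to $j$ by a wire whose interior is a straight line in the plane $z_1=-1$. Join $k$ to $l$ in the same way in the plane $z_1=R-1$. The event that the wires are occupied is independent of $\Gamma^0$. Taking $e$ and $f$ in these two planes, we obtain from (\ref{chi}) and (\ref{wire})
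\begin{equation}\label{reduce}
\bar\chi(R)\ge c\,e^{-C_0\delta R}\,[\Gamma^0(ij,kl)],
\end{equation}
where $C_0$ depends only on $d$, $p$, and $T$. For the rest of this subsection the wire sites are vacant. The upper bound (\ref{norm}) remains valid.

\emph{Tubes.} Choose a long lattice vector $b$, nearly parallel to $u$, and a finite box $B$ containing $0$ and $b$, such that
\begin{gather}
|b/b_1-u|\le\eta,\qquad\lambda(b)\le(1+\eta)\|u\|b_1,\\
\bar g\equiv[G_B(0,b)]\ge e^{-(1+\eta/2)\lambda(b)} .
\end{gather}
Writing $\bar g=\int_0^1P(G_B\ge g)\,dg$ shows that some level $g$ has $gP(G_B\ge g)\ge\bar g/\{2\ln(2/\bar g)\}$. If $b$ is long enough, there is thus a number $\mu$ with
\begin{equation}\label{level}
P\big(G_B(0,b)\ge e^{-\mu\lambda(b)}\big)\ge e^{-(1+\eta-\mu)\lambda(b)} .
\end{equation}
Necessarily $0\le\mu\le1+\eta$. A translate of $B$ is called good if the translate of this event occurs. Both $b$ and $B$ stay fixed as $R\to\infty$.

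The tube $\Lambda_1$ consists of $N$ translates of $B$, each shifted by $b$ from the previous one, and of two segments parallel to $e_1$. The segments join the ends of the chain to $i$ and to a site $k$ with $k_1=R-2$. We choose them of bounded length and such that the tube lies in $0\le z_1\le R-2$. Let $\Lambda_2=\Lambda_1+w$. For large $R$, each tube and its neighboring sites are within $\Delta/4$ of the corresponding axis. The length $\mathcal L=N\lambda(b)$ obeys
\begin{equation}
\mathcal L=\lambda(k-i)+O(1),\qquad\mathcal L\le(1+\eta)\|u\|R\le4R/\xi .
\end{equation}

Let $\mathcal T$ be the event that all boxes of both tubes are good and all four segments are occupied. Harris' inequality gives
\begin{equation}\label{cost}
P(\mathcal T)\ge c\,e^{-2(1+\eta-\mu)\mathcal L}\ge c\,e^{-16R/\xi},
\end{equation}
and on $\mathcal T$ we have, by (\ref{super}),
\begin{equation}\label{gain}
G(i,k)G(j,l)\ge c\,e^{-2\mu\mathcal L}\ge c\,e^{-16R/\xi}.
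\end{equation}

\emph{Correlations in the selected samples.} Let $Q=\Omega_{40R}$, $D_1=Q\setminus\Lambda_2$, $D_2=Q\setminus\Lambda_1$, and $O=D_1\cap D_2$. Put $\mu'=\max(\mu-\eta,0)\le1$. Conditioned on $\mathcal T$, the following bounds hold simultaneously with probability tending to one:
\begin{align}
\sum_{|z|_\infty\ge40R}G(y,z)&\le e^{-17R/\xi}\quad(y=i,j,k,l),\label{ea}\\
G_O(y,z)&\le R^Ce^{-\|y-z\|},\label{eb}\\
G_{D_n}(y,z)&\le R^Ce^{-\mu'|\lambda(y-z)|}\quad(n=1,2).\label{ec}
\end{align}
The last two hold for all pairs of sites. Each bound follows from an estimate of conditional averages and Markov's inequality, applied to polynomially many quantities. For (\ref{ea}) we use (\ref{norm}), (\ref{cost}), and $|y|_\infty\le5R$. For (\ref{eb}) we use (\ref{norm}) and the independence of $G_O$ and $\mathcal T$.

To prove (\ref{ec}), we may assume $\mu'>0$. Every walk contains a piece that connects a site $y'$ where $\lambda$ is smallest along the walk with a site $z'$ where it is largest. This piece stays in the slab $S=\{v\in D_n:\lambda(y')\le\lambda(v)\le\lambda(z')\}$, whose thickness $\ell=\lambda(z'-y')$ is at least $|\lambda(y-z)|$. By the splitting rule, $G_{D_n}(y,z)$ is at most a constant times the sum of $G_S(y',z')$ over such pairs.

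Write $\mathcal T=\mathcal T'\cap\mathcal T''$, where $\mathcal T'$ collects the conditions on boxes and segments that meet $S$. At most $\ell/\lambda(b)+C$ boxes do so. The event $\mathcal T''$ is independent of $G_S$, and $P(\mathcal T)\ge P(\mathcal T')P(\mathcal T'')$. The conditional average of $G_S(y',z')$ is therefore at most
\begin{equation}
\frac{[G_S(y',z')]}{P(\mathcal T')}\le Ce^{-\ell}e^{(1+\eta-\mu)\ell}=Ce^{-\mu'\ell},
\end{equation}
which proves (\ref{ec}).

\emph{The term $\Sigma$.} Assume (\ref{ea})--(\ref{ec}), and consider a walk in $Q$ from $y\in\Lambda_1$ to $v$. Its first piece runs up to the last visit to $\Lambda_1$ before the walk reaches $\Lambda_2$ or ends. This piece lies in $D_1$. The next piece, if there is one, lies in $O$ and either crosses to a neighbor of $\Lambda_2$ or ends at $v$. After a crossing we continue with the tubes exchanged.

By (\ref{eb}) and (\ref{ec}), a piece with displacement $z$ contributes at most $R^Ce^{-\mu'|\lambda(z)|}$. By (\ref{gap}), each crossing contributes an additional factor $e^{-\kappa R}$. Summing over the end points of the pieces, the walks with $n$ crossings have weight at most
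\begin{equation}
R^{C(n+1)}\,e^{-\mu'|\lambda(y-v)|}\,e^{-n\kappa R}.
\end{equation}
The sum over $n$ converges for large $R$, so $G_Q(y,v)\le R^Ce^{-\mu'|\lambda(y-v)|}$. If $v$ is at least $\Delta/2$ away from the first axis, this bound gains a factor $e^{-\kappa R}$, because for $n=0$ the final piece in $O$ then obeys (\ref{gap}). The same holds for the second tube.

Every site $v$ is at least $\Delta/2$ away from one of the axes. Also, $|\lambda(i-v)|+|\lambda(v-k)|\ge\mathcal L-C$, and likewise for $j$ and $l$. Walks that leave $Q$, and sites $v$ outside $Q$, are controlled by (\ref{ea}). Altogether,
\begin{equation}
\Sigma\le R^C\big(e^{-2\mu'\mathcal L-\kappa R}+e^{-17R/\xi}\big).
\end{equation}
Since $2(\mu-\mu')\mathcal L\le8\eta R/\xi<\kappa R/2$, this is negligible compared with (\ref{gain}).

Equation (\ref{tree}) now gives $\Gamma^0\ge c\,e^{-2\mu\mathcal L}$ on an event of probability at least $P(\mathcal T)/2$, and $\Gamma^0\ge0$ in all other samples. The unknown $\mu$ cancels against (\ref{cost}), leaving $[\Gamma^0]\ge c\,e^{-2(1+\eta)\mathcal L}$. With (\ref{reduce}) we arrive at
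\begin{equation}
\limsup_{R\to\infty}\Big(-\frac{\ln\bar\chi(R)}R\Big)\le\frac{2(1+\eta)^2(1+\delta)}\xi+C_0\delta .
\end{equation}
Letting first $\eta$ and then $\delta$ go to zero completes the proof of (\ref{main}).

Together with Sec.~\ref{sec:xi}, this shows that $\xi_H$ diverges at $T_c$. If either length follows a power law $(T-T_c)^{-\nu}$, the other lies within a factor of two of it. The near agreement of the effective exponents at $p=1/3$ in Ref.~\cite{BV}, $0.736$ from $\xi_H$ and $0.729$ from the Binder cumulant, is consistent with this.

\subsection{Exact ratio of the lengths for weak dilution}\label{sec:ratio}

The two walks in (\ref{exact}) are subject to competing effects. The disorder average favors shared sites, since such a site has to be occupied only once. On the other hand, the first walk shortens the spins that the second one needs. We show that the repulsion wins if
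\begin{equation}\label{p0}
p\le p_0(T)=\frac{a}{I_1(a)\{4I_0(a)-a^2\}},\qquad a=\frac{2d}T .
\end{equation}
More precisely, for four distinct sites and at any temperature satisfying (\ref{p0}),
\begin{equation}\label{avgauss}
[\Gamma(ij,kl)]\le\frac{[G(i,k)][G(j,l)]+[G(i,l)][G(j,k)]}{2(1-p)^2}.
\end{equation}
Each $G$ is averaged separately here, in contrast to the average of (\ref{gauss}). For $T>T_c$ it follows that $\bar\chi(x)\le Cx^{d-1}e^{-2x/\xi}$. Combined with (\ref{main}), the limit defining $\xi_H$ exists and
\begin{equation}\label{half}
\xi_H=\xi/2 .
\end{equation}

To prove (\ref{avgauss}), we drop the last term of (\ref{exact}) and treat the first; the second is analogous. Fix the sequence of sites visited by the walk. Let $A$ be their set, which must be occupied, and let $n_y\ge1$ count the visits to $y$. After integration over the waiting times, the squared lengths $s_y=1-t_y$ on $A$ have a density proportional to
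\begin{equation}\label{density}
Z(s)\prod_{y\in A}(1-s_y)^{n_y-1}.
\end{equation}
We bound $G_s(j,l)$ by the increasing function $F(s)$ obtained from it by resetting $s_j=s_l=1$.

As a function of one $s_y$, the partition function is $Z(s_y)=Z(0)\langle I_0(\beta|h|\sqrt{s_y})\rangle_0$. Here $h=\sum_{z\sim y}\psi_z$, and the average is taken with $y$ vacant. Since $\beta|h|\le a$ and $rI_1(r)/I_0(r)$ increases with $r$, the ratio $Z(s_y)/I_0(a\sqrt{s_y})$ is nonincreasing. Thus (\ref{density}) equals the product density $\prod_yI_0(a\sqrt{s_y})$ times a nonincreasing function. By Harris' inequality, the average of $F$ can only grow if we use the product density instead.

Next, for $y\ne j,l$ and arbitrary lengths of the other spins,
\begin{equation}
F(s_y)-F(0)=\frac{Z(0)}{Z(s_y)}\big\langle\cos\theta_{jl};I_0(\beta|h|\sqrt{s_y})\big\rangle_0 .
\end{equation}
Each power of $|h|^2$ is a positive combination of cosines. By (\ref{ginibre}), the covariance is therefore a power series in $s_y$ with nonnegative coefficients and no constant term. It is at most $s_y$ times its value at $s_y=1$. Using also $F(s_y)\le F(1)$, we get
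\begin{gather}
F(s_y)\le\{1-\varphi(s_y)\}F(0)+\varphi(s_y)F(1),\\
\varphi(s)=\min\{1,\,sI_0(a)/I_0(a\sqrt s)\}.
\end{gather}
A shortened spin is thus no more effective than a full spin that is present with probability $\varphi$. (Pei \cite{Pei} uses a one-site comparison in the opposite direction to bound $[G]$ from below.) Averaged over the product density, the probability of a vacancy is
\begin{equation}
\frac a{2I_1(a)}\int_0^1\max\{I_0(a\sqrt s)-sI_0(a),0\}\,ds\ge p_0 ,
\end{equation}
where we used $I_0(a\sqrt s)\ge1+a^2s/4$.

If $p\le p_0$, we may therefore replace the spins on $A$, one at a time, by independently diluted spins with vacancy probability $p$. The resulting bound on the average of $F$ increases with the occupation numbers outside $A$, while the weight of the walk decreases with them. By Harris' inequality, the disorder average of the product is at most the product of the averages. The second factor averages to $[G(j,l)]/(1-p)^2$, and the weights sum to $[G(i,k)]$. This proves (\ref{avgauss}).

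The threshold $p_0(T)$ is positive and increases to $1/2$ at high temperature. Because $T_c$ stays away from zero at small $p$, Eq.~(\ref{half}) holds in the entire disordered phase for a nonzero range of dilutions that includes the clean model. For $d=3$, one has $p_0>0.027$ at all $T\ge5/3$. According to the critical temperatures reported in Ref.~\cite{BV}, this covers the disordered phase for $p\le0.027$.

\subsection{Critical point and ordered phase}

For $T\le T_c$ we combine (\ref{dunlop}) with current conservation. Two-dimensional arguments relating currents, winding, and spin correlations in a similar way appear in Refs.~\cite{vEL1,vEL2}.

\emph{Periodic systems.} Consider a periodic sample of linear size $L$, as used in simulations. Twist the bonds parallel to $e_1$ that leave one lattice plane by an angle $\alpha$. Then $Z(\alpha)=\sum_WZ_We^{\mathrm iW\alpha}$, where $Z_W=Z_{-W}\ge0$ is the weight of winding number $W$. The helicity modulus \cite{FBJ} is $\Upsilon=TL^{2-d}\langle W^2\rangle$, with $\langle W^2\rangle=-\partial_\alpha^2\ln Z|_{\alpha=0}$.

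If two different planes are twisted by $\alpha$ and $\alpha'$, the partition function depends only on $\alpha+\alpha'$. The mixed derivative gives
\begin{equation}
\langle W^2\rangle=-\beta^2\sum_{e,f}\epsilon_e\epsilon_f\langle\sin\theta_e\sin\theta_f\rangle ,
\end{equation}
where $e$ and $f$ each run over the $L^{d-1}$ twisted bonds of one plane. The Cauchy-Schwarz inequality and (\ref{dunlop}) yield
\begin{equation}\label{sample}
\frac1{L^{d-1}}\sum_{e,f}\Gamma(e,f)\ge\frac{T^2\Upsilon^2}{2L^{d+1}}
\end{equation}
in every sample. Hence $\bar\chi(x)\ge\frac12\gamma T^2[\Upsilon^2]L^{-d-1}$ at all separations $0<x<L$.

It remains to bound the winding from below. Treating $\alpha$ as an additional XY angle, we have $r\equiv Z_{W=1}/Z_{W=0}=\langle\cos\alpha\rangle$, so $r$ increases with all couplings. Moreover, $\langle W^2\rangle\ge2r/(1+2r)\ge2r/3$.

Let $L=2n+2$, and take a site $y$ with $y_1=n$ that realizes $g_n$ in (\ref{gn}). Cut the walks from $0$ to $y$ at their last entry into the half box $D=\{z\in\Omega_n:z_1\ge0\}$. This shows that some $y'$ with $y'_1=0$ has $[G_D(y',y)]\ge cn^{-3(d-1)}$. The set $D$ and its mirror image in the plane $z_1=n+\frac12$ are disjoint in the periodic system. Remove all bonds except those inside these two sets and the two bonds that join $y$ and $y'$ to their mirror images. In the remaining ring, $r$ is the product of two independent copies of $G_D(y',y)$ and of $I_1(\beta)^2/I_0(\beta)^2$. Therefore $[\langle W^2\rangle]\ge cL^{-6(d-1)}$, and (\ref{sample}) gives
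\begin{equation}\label{poly}
\bar\chi(x)\ge c\,L^{-15(d-1)}\qquad(0<x<L)
\end{equation}
for all large even $L$ and all $T\le T_c$. The exponent is far from optimal. The bound nevertheless excludes a decay $e^{-cL}$ at $x=L/2$, including at the critical point itself.

\emph{Infinite system.} The response of the current to a vector potential is
\begin{equation}
\Pi_{ef}=\epsilon_e\langle\cos\theta_e\rangle\delta_{ef}-\beta\epsilon_e\epsilon_f\langle\sin\theta_e\sin\theta_f\rangle .
\end{equation}
Invariance under local rotations implies $\sum_f\Pi_{ef}\nabla_fh=0$ for any finitely supported $h$, where $\nabla_f$ is the difference along $f$. Let $e$ be the bond from $0$ to $e_1$. Let $\Phi(z)=\prod_\nu\tau(z_\nu/R)$, where $\tau(r)$ equals $1$ for $|r|\le1$ and falls linearly to $0$ at $|r|=2$. We set
\begin{equation}
\sigma_R=\sum_{f\parallel e_1}[\Pi_{ef}]\,\Phi_f ,
\end{equation}
where a subscript $f$ denotes the mean over the two ends of the bond.

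The spin stiffness $\rho_s$ is usually defined by the small-$q$ form $\rho_s(\delta_{\nu\nu'}-q_\nu q_{\nu'}/q^2)$ of the Fourier transform of $[\Pi]$. The window $\Phi$ averages this symmetrically over wave vectors of order $1/R$, so that $\sigma_R\to(1-1/d)\rho_s$. To avoid assuming that this limit exists, we define $\rho_s$ by $(1-1/d)\rho_s=\liminf_R|\sigma_R|$.

Choosing $h=z_1\Phi$ gives $\sigma_R=-\sum_f[\Pi_{ef}]\,(z_1)_f\nabla_f\Phi$. The coefficients $(z_1)_f\nabla_f\Phi$ have modulus at most $2$. They vanish unless $f$ lies in the shell $R\le|z|_\infty\le2R$, which contains at most $d(4R+1)^d$ bonds. For $R\ge2$, the Cauchy-Schwarz inequality and (\ref{dunlop}) thus give
\begin{equation}
\sigma_R^2\le8d\beta^2(4R+1)^d\,\gamma^{-1}\!\!\sum_{R\le|z|_\infty\le2R}\!\!\chi(z).
\end{equation}
By lattice symmetry, the last sum is at most $2d\sum_{x=R}^{2R}\bar\chi(x)$. We conclude that
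\begin{equation}\label{tail}
\liminf_{R\to\infty}R^d\sum_{x=R}^{2R}\bar\chi(x)\ge\frac{\gamma(d-1)^2}{4^{d+2}d^4}\,T^2\rho_s^2 .
\end{equation}
If $\rho_s>0$, the mean of $\bar\chi$ between $R$ and $2R$ is at least of order $R^{-d-1}$. In three dimensions, this is the predicted $x^{-4}$ tail as a lower bound, at any dilution. An exponential decay, which described the data of Ref.~\cite{BV} somewhat better, cannot persist to large distances for $\rho^2$ in a phase with nonzero stiffness.

\section{Conclusion}\label{sec:conc}

In summary, dilution does not localize the amplitude fluctuations of the classical XY model. Above $T_c$, the correlation length of the squared amplitude stays between $\xi/2$ and $\xi$ at every dilution, and it equals $\xi/2$ when the dilution is weak. At and below $T_c$, the correlations across a periodic system obey the power-law bound (\ref{poly}). In a phase with nonzero stiffness, the infinite system has at least the Goldstone tail (\ref{tail}). These statements replace the numerical evidence of Ref.~\cite{BV} for a single diverging length by a proof, and they extend it to all dilutions and all $d\ge2$.

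Our results do not establish the full scaling form of the susceptibility, nor do they show that $\nu$ takes its clean value. They concern $\rho^2$ and the energy density; we have not proved their extension to $\rho$. We have also not shown that $\rho_s$ or the magnetization is positive at all temperatures below the $T_c$ defined by $\xi$. Whether $\xi_H=\xi/2$ at strong dilution remains open. The threshold (\ref{p0}) comes from a worst-case estimate that discards the negative term in (\ref{exact}), so it need not mark a physical change.

What does this imply for the quantum problem? Nothing in our proofs depends on whether disorder is relevant at the transition. Moreover, Eq.~(\ref{sample}) holds for each arrangement of vacancies, including the columnar ones that represent diluted quantum rotors. In a superfluid state of that model, amplitude correlations across a periodic system therefore cannot be exponentially small. This is compatible with the explanation of Refs.~\cite{CV,BV,VNV}, in which the critical part of the scalar response is present but has little weight. It would be useful to extend the bound (\ref{main}) to columnar disorder, which would make the same distinction between weight and range on the insulating side.

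\end{document}
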